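\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\newcommand{\R}{\mathbb R}\newcommand{\T}{\mathbb T}\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}\renewcommand{\P}{\mathbb P}
\newcommand{\M}{\mathcal M}\newcommand{\Lie}{\mathfrak L}\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\osc}{osc}\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Synchronization and roughening for mean curvature flow and Hamilton--Jacobi equations with inhomogeneous noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The mean curvature flow of periodic graphs with spatially inhomogeneous noise is studied for large times, in every dimension and at every noise intensity. The results include (i)~a dichotomy: either one stationary solution attracts all others exponentially fast, or the interface roughens; (ii)~a Poisson bracket condition for the first alternative, which holds for every spatially stationary noise without perfectly anticorrelated points; and (iii)~for curves driven by the remaining stationary noises, a roughening transition exactly at variance $2$. Synchronization is also proved for first-order Hamilton--Jacobi equations with several inhomogeneous, non-convex Hamiltonians.
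\end{abstract}

\noindent\textbf{MSC 2020}: 60H15, 53E10, 35F21, 37H30.

\tableofcontents

\section{Introduction}

\subsection{The general problem}
This paper concerns the behaviour for large times of pathwise solutions to
\begin{equation}\label{spde}
du=\kappa\,\M(u)\,dt+\sum_i H_i(x,Du)\circ dB^i\quad\text{in }\T^d\times(0,\infty),\qquad
\M(u)=\langle Du\rangle\,\mathrm{div}\frac{Du}{\langle Du\rangle}.
\end{equation}
Here $\langle p\rangle=\sqrt{1+|p|^2}$, $\kappa\in\{0,1\}$, and the $B^i$ are finitely or countably many independent Brownian motions. If $\kappa=1$ and
\begin{equation}\label{iso}
H_i(x,p)=a_i(x)\langle p\rangle,
\end{equation}
the normal velocity of the graph of $u$ is its mean curvature plus a Gaussian field, white in time and with spatial covariance $\sum_i a_i(x)a_i(y)$. If $\kappa=0$, \eqref{spde} is a stochastic Hamilton--Jacobi equation. As in the theory of Lions and Souganidis \cite{LS,So}, solutions are uniform limits of solutions driven by regular paths.

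With homogeneous noise the graph becomes flat; see Es-Sarhir and von Renesse \cite{ER}, Dabrock, Hofmanov\'a and R\"oger \cite{DHR}, and Gassiat, Gess, Lions and Souganidis \cite{GGLS}. The last paper also treats one convex inhomogeneous Hamiltonian when $\kappa=0$. Its Section~5 asks what happens for several inhomogeneous or non-convex Hamiltonians, and singles out the mean curvature flow with inhomogeneous noise as an open problem.

For this flow, the works known to us address the construction of solutions: Dareiotis and Gess \cite{DG} for $d=1$, Dabrock \cite{Da} by variational methods, Yokoyama \cite{Yo} and Xu and Zhou \cite{XZ} for short times, and Wu and Zhang \cite{WZ} for a related thermal noise. Ergodicity is known for additive forcing \cite{EKMS,DS,IKZ,ER} and for a class of conservative SPDEs \cite{FGG}.

Inhomogeneous noise can increase both the oscillation and the Lipschitz constant of a solution, whereas the curvature lowers a tall peak only at a finite speed. It turns out that either effect can prevail.

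Throughout, $\mathcal H$ is the class of Hamiltonians $H(x,p)=H(x,(p,-1))$, where $H(x,P)$ is smooth on $\T^d\times(\R^{d+1}\setminus\{0\})$, positively $1$-homogeneous in $P=(p,P_z)$ and even in $P_z$. It contains \eqref{iso} and all smooth compactly supported functions of $(x,p)$, so no convexity is imposed. We always assume that
\begin{equation}\label{ass}
H_i\in\mathcal H\quad\text{and}\quad\sum_i\|H_i\|_k^2<\infty\ \text{ for all }k,
\end{equation}
where $\|\cdot\|_k$ is the $C^k$ norm on $\{1/2\le|P|\le2\}$.

\subsection{The main results}
Since \eqref{spde} commutes with the addition of constants, stationarity and convergence are understood modulo constants.

\subsubsection*{Any dimension and arbitrary noise}

\begin{theorem}[See Theorems \ref{dich} and \ref{erg} below]
Let $\kappa=1$. Either there is a unique stationary solution $\psi$ and, for every solution $u$, $\osc(u(t)-\psi(t))\to0$ exponentially fast almost surely, or no invariant measure exists and every solution spends a vanishing expected fraction of time at bounded oscillation. The first case occurs if the noise is weak. It occurs at every intensity if the Poisson Lie algebra generated by the $H_i$ contains a coercive Hamiltonian. Under either condition, the height satisfies a central limit theorem.
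\end{theorem}

For \eqref{iso} it suffices, for example, that a finite linear combination of the $a_i$ be positive.

\subsubsection*{Spatially stationary noise}

\begin{theorem}[See Theorems \ref{alg} and \ref{trans} below]
Let $\kappa=1$ and consider \eqref{iso} with a smooth covariance $Q(x-y)$.

(i) In every dimension, if $Q(h)>-Q(0)$ for all $h$, then solutions synchronize exponentially fast, however large $Q(0)$ is.

(ii) If $d=1$ and $Q(h)=-Q(0)$ for some $h$, they synchronize if and only if $Q(0)<2$. For $Q(0)>2$, the oscillation of every solution grows linearly in time, with speed at least $Q(0)-2$.
\end{theorem}

This classifies all smooth stationary noises when $d=1$. It also shows that the condition in (i) cannot be dropped in any dimension. The heuristic reason for that condition is that a large oscillation requires steep walls. The noise eventually makes the walls collide, unless a symmetry $u(x+h)=-u(x)$ keeps them apart. The value $2$ has appeared before as a restriction in the variational theory for homogeneous noise \cite{GR}. Here it marks a change in the dynamics.

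\subsubsection*{Vanishing drift and several non-convex Hamiltonians}

\begin{theorem}[See Theorem \ref{first} below]
Let $\kappa=0$. Assume that $H_1$ is coercive and that solutions of $v_t=H_1(x,Dv)$ converge, modulo constants, to a single profile. Then, whatever the other Hamiltonians are, \eqref{spde} has a unique stationary solution, which attracts every solution almost surely.
\end{theorem}

We briefly describe the methods. Transporting test functions along the characteristics of the noise is an idea of Lions and Souganidis; see also \cite{FGLS}. We apply it to functions of the position and the normal of the graph, and obtain subsolutions of the linearized equation. One of them gives a gradient bound near the top of the graph, modelled on the deterministic bounds of \cite{Ko,EH,CM}. As in \cite{DS,GGLS}, we exploit intervals on which the noise follows a prescribed control. The main points are to contract arbitrarily small differences by a fixed factor, and to reduce arbitrarily large oscillations.

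\subsection{Organization of the paper}
Section~\ref{s2} contains the pathwise estimates and the construction of solutions. The contraction estimate is proved in Section~\ref{s3}. The three theorems above are proved in Sections~\ref{s4}, \ref{s5} and \ref{s6}. Section~\ref{s7} records what is left open.

\subsection{Notation}
We take $\T^d=(\R/2\pi\Z)^d$, and write $\|\cdot\|$ for the supremum norm, $\osc v=\max v-\min v$ and $W=\langle Du\rangle$. The state space $C(\T^d)/\R$ carries the norm $\osc$. Points of $\R^{d+1}$ are $X=(x,z)$. The Poisson bracket is $\{H,G\}=H_X\cdot G_P-H_P\cdot G_X$, and $\Lie\subset\mathcal H$ is the Lie algebra generated by the $H_i$. A Hamiltonian is coercive if $H(x,p)\to\infty$ as $|p|\to\infty$. For $H\in\mathcal H$ this means that $H(x,(p,0))>0$ for $p\ne0$. Brownian motions are two-sided.

\section{Pathwise estimates}\label{s2}

\subsection{Characteristic flows}
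Let $\mathcal G$ be the group of diffeomorphisms of $\R^{d+1}\times(\R^{d+1}\setminus\{0\})$ that preserve the form $P\cdot dX$ and commute with positive dilations of $P$, with translations by $2\pi\Z^d\times\R$, and with $(z,P_z)\mapsto(-z,-P_z)$. For $H\in\mathcal H$, the flow of $V_H=(-H_P,H_X)$ lies in $\mathcal G$.

A \emph{path} is a map $t\mapsto\phi_t\in\mathcal G$, continuous in every $C^k$, with $\phi_0=\mathrm{id}$. We put $\phi_{s,t}=\phi_t\circ\phi_s^{-1}$. A path is \emph{regular} if it is piecewise smooth. By Cartan's formula, a regular path $(X_t,P_t)$ is the flow of $V_{H(t)}$, where $H(t)\in\mathcal H$ is given by $H(t)\circ\phi_t=-P_t\cdot\dot X_t$.

If $(X,P)\mapsto(X',P')$ belongs to $\mathcal G$ and is close to the identity, then $\Theta=P'\cdot(X'-X)$, as a function of $(X,P')$, belongs to $\mathcal H$. Computing $d\Theta$ gives
\begin{equation}\label{gen}
X'=X+\Theta_P(X,P'),\qquad P=P'+\Theta_X(X,P').
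\end{equation}
Conversely, every small $\Theta\in\mathcal H$ generates an element of $\mathcal G$ by \eqref{gen}. We call $[s,t]$ \emph{$\ep$-calm} if each $\phi_{s,r}$, $r\in[s,t]$, has a generating function with $\|\Theta_r\|_5\le\ep$. Then $\|\phi_{s,r}^{\pm1}-\mathrm{id}\|_4\le C\ep$. We always take $\ep\le\ep_0$, a small dimensional constant, and ``calm'' means $\ep_0$-calm.

\subsection{Regular paths}
Let $\kappa\in(0,1]$, let $\phi$ be regular and let $u_0$ be smooth. Since $|H_x|\le C\langle p\rangle$, the maximum principle bounds the gradient of solutions to
\begin{equation}\label{pde}
u_t=\kappa\M(u)+H(t,x,Du),
\end{equation}
so there is a global classical solution \cite{LSU}. Let $L$ be the linearization of \eqref{pde} at $u$. It is parabolic and has no zeroth-order term.

Put $U=u(x,t)-z$, $n=DU/W$, $\Pi=I-n\otimes n$ and $A=\Pi D^2U\,\Pi/W$, and let $e_1,\dots,e_d$ be an orthonormal basis of $n^\perp$. For a function $G(t,X,P)$, denote by $G_a$ and $G_{aa}$ its first and second derivatives in the direction $(e_a,Ae_a)$ at the point $((x,u),n)$. We set $G[u]=G(t,(x,u),DU)$ and $\mathcal TG=G_t+\{H,G\}$. Note that $\mathcal T(G\circ\phi_t^{-1})=G_t\circ\phi_t^{-1}$.

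\begin{lemma}\label{ident}
If $G$ is smooth and $1$-homogeneous in $P$, then
\[
L\,G[u]=W\Big(\mathcal TG-\kappa\sum_aG_{aa}\Big)(t,(x,u),n).
\]
\end{lemma}

\begin{proof}
Write $D^2Ue_a=W(Ae_a+\gamma_an)$. Linearizing $U_t=\kappa\tr(\Pi D^2U)+H(t,X,DU)$ gives
\[
L=\partial_t-\kappa\tr(\Pi D^2)+b\cdot D,\qquad b=2\kappa\sum_a\gamma_ae_a-H_P .
\]
Differentiating the equation gives $L(DU)=H_X$. Euler's relation gives $LU=0$, whence $L(x,u)=b$. The chain rule now yields the formula, except that the direction is $(e_a,Ae_a+\gamma_an)$ and the bracket contains the extra term $2\kappa\sum_a\gamma_aG_X\cdot e_a$. Since $G_{PP}n=0$ and $G_{XP}n=G_X$, the terms containing $\gamma_a$ cancel.
\end{proof}

Let $f(X,t)$ be smooth, positive and periodic in $x$. Then $\sum_a(f|P|)_{aa}=\tr(\Pi D^2f)+f|A|^2$. On an $\ep$-calm interval $[0,T]$, the function $G=(f|P|)\circ\phi_t^{-1}$ is $O(\ep)$-close to $f|P|$ in $C^2$. Hence, for small $\ep$,
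\begin{equation}\label{sub}
|G[u]-fW|\le C_f\ep W,\qquad
L\,G[u]\le W\Big(f_t-\kappa\tr(\Pi D^2f)-\frac\kappa2f|A|^2+C_f\ep\Big).
\end{equation}
The constant and the required smallness depend on $f$ and, if $f$ depends on $z$, on a bound for $|u|$. We write $g=|P|\circ\phi_t^{-1}$ for the case $f=1$.

\begin{proposition}\label{est}
Let $[0,T]$ be $\ep$-calm for regular paths $\phi,\tilde\phi$, and let $u,\tilde u$ be the corresponding solutions with initial datum $u_0$. For $t\le T$, uniformly in $\kappa$,
\begin{align}
\max W(t)&\le(1+C_T\ep)\max W(0),\label{lip}\\
\|u(t)-\tilde u(t)\|&\le C_T\max W(0)\,\sup_{s\le T}\|\Theta_s-\tilde\Theta_s\|_2.\label{stab}
\end{align}
If $\kappa=1$ and $0<t\le\min(T,1)$, then
\begin{equation}\label{top}
W(x,t)\le C\exp\big(2(\max u_0-u(x,t)+4)^2/t\big).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{sub}, $Lg[u]\le C\ep\,g[u]$, which gives \eqref{lip}.

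For \eqref{stab}, let $\phi^\theta_t=(X',P')$ be generated by $(1-\theta)\Theta_t+\theta\tilde\Theta_t$, with Hamiltonian $H^\theta$ and solution $u^\theta$. Define $K$ by $K\circ\phi^\theta_t=-P'\cdot\partial_\theta X'$. Differentiating $P'\cdot(X'-X)$ in $\theta$ and using \eqref{gen} gives $K(X',P')=(\Theta_t-\tilde\Theta_t)(X,P')$. Thus $K=0$ at $t=0$ and $\|K\|_2\le C\gamma$, where $\gamma$ is the supremum in \eqref{stab}. Moreover $\mathcal TK=\partial_\theta H^\theta$, because both sides, composed with $\phi^\theta_t$, equal $-\dot P'\cdot\partial_\theta X'-P'\cdot\partial_\theta\dot X'$.

Since $L\partial_\theta u^\theta=(\partial_\theta H^\theta)[u^\theta]$, Lemma~\ref{ident} and \eqref{sub} give
\[
|L(\partial_\theta u^\theta-K[u^\theta])|\le C\gamma W(1+\kappa|A|^2),\qquad
L(e^{-t}g[u^\theta])\le-\tfrac12e^{-t}W(1+\kappa|A|^2).
\]
So $\pm(\partial_\theta u^\theta-K[u^\theta])+C_T\gamma e^{-t}g[u^\theta]$ are subsolutions. The maximum principle and \eqref{lip} bound $|\partial_\theta u^\theta|$, and \eqref{stab} follows. Taking $\tilde\phi=\mathrm{id}$ and constant data, and using comparison, we also get
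\begin{equation}\label{height}
\min u_0-C_T\ep\le u\le\max u_0+C_T\ep .
\end{equation}

For \eqref{top}, normalize $\max u_0=-3$ and put $Z=z\circ\phi_t^{-1}=z+\zeta(t,x,P)$. By \eqref{height}, $Z\le-1$ on the graph. As $\zeta$ is odd in $P_z$, we have $\zeta=P_z\tilde\zeta$, where $\tilde\zeta$ and its first two derivatives are $O(\ep)$ on $|P|=1$. Let
\[
G=e^{-2Z^2/t}g,\qquad \lambda=4|Z|/t\ge4 .
\]
It suffices to bound $G[u]$, which tends to $0$ as $t\to0$. Suppose its maximum $\Lambda$ is large. At a maximum point, $W\ge\frac12\Lambda e^{\lambda/2}$. Since $G[u]=G(t,X,n)/|n_z|$, the first-order condition reads $(Ae_a)_z/n_z=g_a/g+\lambda Z_a$. Hence $|(Ae_a)_z|\le C\lambda(1+|A|)/W$, and $\zeta=P_z\tilde\zeta$ gives
\[
\lambda^2\zeta_a^2+\lambda|\zeta_{aa}|\le C\lambda^4(1+|A|^2)/W\le C(1+|A|^2)/\Lambda .
\]
Using $4/t\le\lambda^2/4$, we find
\[
\frac{G_{aa}}G=\frac{g_{aa}}g+2\lambda Z_a\frac{g_a}g+\Big(\lambda^2-\frac4t\Big)Z_a^2+\lambda\zeta_{aa}
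\ge\frac{g_{aa}}g-4\frac{g_a^2}{g^2}+\frac{\lambda^2}4(e_a)_z^2-\frac{\lambda^2}2\zeta_a^2-\lambda|\zeta_{aa}| .
\]
Here $\sum_ag_{aa}\ge|A|^2-C\ep(1+|A|^2)$, $|g_a|\le C\ep(1+|A|)$ and $\sum_a(e_a)_z^2=1-W^{-2}$. For small $\ep_0$ and large $\Lambda$, therefore,
\[
\sum_aG_{aa}/G\ge\tfrac14\lambda^2(1-W^{-2})-1>\lambda^2/8=\mathcal TG/G .
\]
Thus $LG[u]<0$ at the maximum point, which is impossible.
\end{proof}

\subsection{Continuous and Brownian paths}
By vanishing viscosity, \eqref{lip}, \eqref{stab} and \eqref{height} also hold for viscosity solutions with $\kappa=0$. Any path can be cut into $\ep_0/2$-calm intervals, and these are calm for all nearby paths. Interpolating $\Theta_t$ piecewise linearly on each of them gives regular approximations. By \eqref{lip}, \eqref{stab} and the contraction in $\|\cdot\|$, the solution map has a unique continuous extension to all paths and all $u_0\in C(\T^d)$. We denote it by $u(t)=\Phi_{s,t}u(s)$.

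The maps $\Phi_{s,t}$ form a flow, preserve order and commute with constants. In particular they are non-expansive for $\|\cdot\|$ and for $\osc$. The estimates above pass to the limit, and it will always be enough to prove pathwise inequalities for classical solutions.

For \eqref{spde}, $\phi$ is the stochastic flow of $\sum_iV_{H_i}\circ dB^i$. A \emph{controlled path} is a flow obtained by replacing finitely many $B^i$ by piecewise linear functions and the others by $0$. We use two classical facts \cite[Chapters 4 and 5]{Ku}.
\begin{itemize}
\item[(F1)] The flow is almost surely a path. It has independent stationary increments, and $\E\sup_{t\le h}\|\phi_t-\mathrm{id}\|_k^4\le C_kh^2$ for $h\le1$. It is the limit in probability of the flows obtained by truncating the sum and interpolating the $B^i$ linearly.
\item[(F2)] Every neighbourhood of a controlled path has positive probability.
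\end{itemize}
The support theorem gives (F2) for finitely many modes. In general, write $\phi=\phi^m\circ\gamma$, where $\phi^m$ is driven by the first $m$ modes. Conditionally on these, $\gamma$ is driven by the fields $(\phi_t^m)^*V_{H_i}$, $i>m$. If $m$ is large and $\phi^m$ is close to the controlled path, these fields are small by \eqref{ass}, so $\gamma$ is close to the identity with probability at least $1/2$.

By (F1), $\Phi$ is the usual pathwise solution, and it defines a Feller process. Let $\mathsf N_T$ be the number of successive maximal calm intervals of length at most $1$ needed to cover $[0,T]$. Their lengths are positive and i.i.d., so $\mathsf N_T$ has all exponential moments. For $t\le T$,
\begin{equation}\label{mom}
\|\Phi_{0,t}0\|\le C\mathsf N_T,\qquad\|D\Phi_{0,t}0\|\le C^{\mathsf N_T},\qquad\osc u(t)\le\osc u_0+2\|\Phi_{0,t}0\| .
\end{equation}

\section{Contraction due to dissipation}\label{s3}

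In this section $\kappa=1$. For two solutions $u,v$ we put $\Delta(t)=\osc(u(t)-v(t))$, which is non-increasing.

\begin{proposition}\label{contr}
For every $R$ there are $T,c,\mathsf p>0$ such that, if $\osc v_0\le R$ and $u_0$ is arbitrary,
\[
\P\big(\Delta(T)\le\Delta(0)-c\min(\Delta(0),1)\big)\ge\mathsf p .
\]
\end{proposition}

The proof uses three consecutive time intervals, described by the next three lemmas.

\begin{lemma}\label{flat}
Given $R,\delta>0$, there are $T,\ep>0$ such that $\|Du(T)\|\le\delta$ whenever $[0,T]$ is $\ep$-calm and $\osc u_0\le R$.
\end{lemma}

\begin{proof}
We choose $\ep$ after $T$, so by \eqref{height} we may assume $|u|\le R+1$. By \eqref{top}, $W(1)\le C(R)$. For small $\gamma>0$, apply \eqref{sub} with $f=1+\gamma z^2/(R+1)^2$, for which $\tr(\Pi D^2f)=2\gamma(1-W^{-2})/(R+1)^2$. For small $\ep$, the function $w=G[u]$ satisfies $(1-\gamma)W\le w\le(1+2\gamma)W$, and $Lw\le-c(\gamma,R)<0$ wherever $W\ge1+\gamma$. Hence $\max w\le(1+\gamma)(1+2\gamma)$ after a time depending only on $\gamma$ and $R$.
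\end{proof}

\begin{lemma}\label{smooth}
There are $\delta_1,\tau,C>0$ such that, if $\|Du_0\|,\|Dv_0\|\le\delta_1$, then with probability at least $1/2$
\[
\|Du(\tau)\|,\ \|Dv(\tau)\|\le1\quad\text{and}\quad\|Du(\tau)-Dv(\tau)\|\le C\Delta(0).
\]
\end{lemma}

\begin{proof}
The conclusion is stable under uniform limits of the data. Using Fej\'er means, we may assume that $u_0,v_0$ are trigonometric polynomials vanishing at $0$. Let $|\cdot|_j$ and $(\cdot,\cdot)_j$ be the norm and scalar product of the $L^2$-Sobolev space of order $j$. Fix integers $l>d/2+1$ and $k=2l+8$.

\emph{Step 1: energy inequalities.} The It\^o coefficients of \eqref{spde} are $F_i(u)=H_i(x,Du)$ and $F_0(u)=\M(u)+\frac12\sum_iH_{i,p}\cdot DF_i(u)$. With $b_i=H_{i,p}(x,0)$,
\[
F_0(u)=\Big(I+\tfrac12\sum_ib_i\otimes b_i+r(x,Du)\Big):D^2u+r_0(x,Du),\qquad
F_i(u)=H_i(x,0)+b_i\cdot Du+r_i(x,Du),
\]
where $r=O(|p|)$ and $r_i=O(|p|^2)$ for $i\ge1$. If $\|Du\|\le\delta\le1$ and $1\le j\le k$, the Moser product and composition estimates give
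\[
|r:D^2u|_{j-1}+\Big(\sum_{i\ge1}|r_i|_j^2\Big)^{1/2}\le C\delta|u|_{j+1},\qquad|r_0|_{j-1}\le C(1+|u|_j).
\]
The top-order terms containing $b_i$ cancel after integration by parts. So, for a small fixed $\delta$,
\begin{equation}\label{en1}
2(F_0(u),u)_j+\sum_{i\ge1}|F_i(u)|_j^2\le-|u|_{j+1}^2+C(1+|u|_j^2).
\end{equation}
Suppose also that $\|Dv\|\le\delta$ and $|u|_k,|v|_k\le R$. Then the $F_i(u)-F_i(v)$ are linear differential expressions in $w=u-v$. Their coefficients are bounded in $C^{l+1}$ in terms of $R$, and the leading ones are uniformly within $C\delta$ of their values at $u=v=0$. Decreasing $\delta$ independently of $R$, we get for $0\le j\le l$
\begin{equation}\label{en2}
2(F_0(u)-F_0(v),w)_j+\sum_{i\ge1}|F_i(u)-F_i(v)|_j^2\le-|w|_{j+1}^2+C_R|w|_j^2 .
\end{equation}
By \eqref{lip}, we can fix $\delta_1$ and $\tau\le1$ so that, with probability at least $0.9$,
\begin{equation}\label{half}
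\|Du(t)\|,\ \|Dv(t)\|\le\delta/2\quad\text{for all }t\le\tau .
\end{equation}

\emph{Step 2: Galerkin approximations.} Let $u^N,v^N$ solve the It\^o equation projected onto frequencies at most $N$. Stop them at the first time $\sigma$ at which one of their gradients reaches $\delta$ in $\|\cdot\|$, or at $\sigma=\tau$ if this has not happened by then. By \eqref{en1}, the stopped processes
\[
e^{-Ct}(1+|u^N|_k^2)\quad\text{and}\quad e^{-Ct}\Big(1+\sum_{j=1}^k\frac{t^{j-1}}{(j-1)!}|u^N|_j^2\Big)
\]
are supermartingales, and likewise for $v^N$. Hence each of the events
\begin{equation}\label{ev}
\sup_{t\le\sigma}\big(|u^N|_k+|v^N|_k\big)<R_0,\qquad\sup_{\tau/2\le t\le\sigma}\big(|u^N|_k+|v^N|_k\big)<R_1
\end{equation}
has probability at least $0.9$, where $R_0,R_1$ do not depend on $N$, and $R_1$ does not depend on the data.

\emph{Step 3: convergence.} Let $\sigma'\le\sigma$ be obtained by stopping also when $|u^N|_k+|v^N|_k$ reaches $R_0$. We claim that $\sup_{t\le\sigma'}\|u^N(t)-u(t)\|\to0$ in probability, and likewise for $v$.

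Divide $[0,\tau]$ into intervals $[s,s+h]$. On one with $s<\sigma'$, put $\varphi=u^N(s)$ and solve
\[
d\chi=\M(\varphi)\,dt+\sum_iH_i(x,D\chi)\circ dB^i,\qquad\chi(s)=\varphi,
\]
by stochastic characteristics \cite[Section 6.1]{Ku}. The characteristic flow is $\phi_{s,t}$ composed with the flow of an ordinary differential equation whose coefficients depend continuously on $\phi$. So, for small $h$, $\chi$ is bounded in $C^{l+5}$ in terms of $R_0$, and depends continuously on the path, until $\phi_{s,t}$ leaves a fixed neighbourhood of the identity. By (F1), such an exit occurs in one of the intervals with probability $O(h)$. Before the exit, comparison for regular paths and approximation give
\begin{equation}\label{cmp}
\|\Phi_{s,t}\varphi-\chi(t)\|\le\int_s^t\|\M(\chi)-\M(\varphi)\|\,dr .
\end{equation}

Let $[\cdot]_j$ be the $L^2(\P)$ norm of the supremum of $|\cdot|_j$ over $[s,s+h]$, up to the exit time and $\sigma'$. The It\^o equations give $[u^N-\varphi]_{l+3}+[\chi-\varphi]_{l+3}\le Ch^{1/2}$. Thus both drifts equal $F_0(\varphi)+O(h^{1/2}+N^{-1})$ in $[\cdot]_{l+1}$, and
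\[
[u^N-\chi]_j\le Ch^{1/2}[u^N-\chi]_{j+1}+Ch^{3/2}+C/N\qquad(j=l,\ l+1).
\]
It follows that $[u^N-\chi]_l\le C(h^{3/2}+1/N)$. Also, the right side of \eqref{cmp} has mean $O(h^{3/2})$. Since $\Phi$ is non-expansive, the errors on successive intervals add up, to a total with mean $O(h^{1/2}+1/(Nh))$. Letting $N\to\infty$ and then $h\to0$ proves the claim.

\emph{Step 4: conclusion.} Suppose that \eqref{half} and \eqref{ev} hold and $\sigma<\tau$, say $\|Du^N(\sigma)\|=\delta$. Since $\|D^2u^N(\sigma)\|\le CR_0$, \eqref{half} forces $\|u^N(\sigma)-u(\sigma)\|\ge c(\delta,R_0)>0$. By Step 3 this has probability $o(1)$.

Put $w^N=u^N-v^N$. By \eqref{en2}, $e^{-Ct}\sum_{j=0}^l(t-\tau/2)^j|w^N|_j^2/j!$ is a supermartingale from time $\tau/2$, if we stop it at $\sigma$ and when the bound $R_1$ is reached. Hence, with probability at least $0.6-o(1)$, we have \eqref{half}, $\sigma'=\tau$ and $|w^N(\tau)|_l\le C|w^N(\tau/2)|_0$, with $C$ independent of the data. Along a subsequence the convergence in Step 3 is almost sure, and these events occur infinitely often with probability at least $0.6$. In that case
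\[
\|Dw(\tau)\|\le C|w(\tau)|_l\le C\|w(\tau/2)\|\le C\Delta(0).\qedhere
\]
\end{proof}

\begin{lemma}\label{spread}
For every $r>0$ there are $c,\ep>0$ with the following property. Let $u_0\le v_0$ be $1$-Lipschitz, with $v_0-u_0\ge\eta>0$ on $B_r(0)$. If $[0,1]$ is $\ep$-calm, then $v(1)-u(1)\ge c\eta$.
\end{lemma}

\begin{proof}
Let $u^\theta$ start from $(1-\theta)u_0+\theta v_0$. By \eqref{lip}, $W\le2$ for these solutions, so the horizontal block of $\Pi$ has eigenvalues in $[1/4,1]$. Hence, for $0<s\le1$,
\[
f(x,t)=\sum_{j\in2\pi\Z^d}(t+s)^{-2d}e^{-|x-j|^2/(t+s)}
\]
satisfies $f_t\le\tr(\Pi D^2f)$. Also $f(\cdot,1)\ge5\gamma$ for some $\gamma=\gamma(d)>0$. Choose $s$ so that $f(\cdot,0)\le\gamma$ outside $B_r(0)$, and put $M=\max f(\cdot,0)$.

For small $\ep$, \eqref{sub} provides $w=G[u^\theta]$ with $w(0)\le2f(\cdot,0)$, $Lw\le\gamma$ and $w(1)\ge4\gamma$. Since $L\partial_\theta u^\theta=0$, the maximum principle gives $(2M/\eta)\partial_\theta u^\theta+2\gamma\ge w-\gamma t$. Thus $\partial_\theta u^\theta(1)\ge\gamma\eta/(2M)$.
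\end{proof}

\begin{proof}[Proof of Proposition \ref{contr}]
If $\Delta(0)>1$, replace $u_0$ by $v_0+(u_0-v_0)/\Delta(0)$, which changes the solution by at most $\Delta(0)-1$ in oscillation. So we may assume that $0<\Delta(0)\le1$ and $\osc u_0\le R+1$.

By (F2) and Lemmas~\ref{flat} and \ref{smooth}, with probability bounded below, at a fixed time $u$ and $v$ are $1$-Lipschitz and $u-v$ is $C\Delta(0)$-Lipschitz. The range of $u-v$ lies in an interval $[a,a+\Delta(0)]$. On $B_{1/(4C)}(0)$, either $u-v\ge a+\Delta(0)/4$ throughout or $u-v\le a+3\Delta(0)/4$ throughout. Apply (F2) and Lemma~\ref{spread} to the pair $(v+a,u)$ in the first case, and to $(u,v+a+\Delta(0))$ in the second.
\end{proof}

\section{Mean curvature flow with general noise}\label{s4}

\subsection{The dichotomy}
A \emph{stationary solution} is a process $\psi$ in $C(\T^d)/\R$ such that $\psi(t)=\Phi_{s,t}\psi(s)$ for $s\le t$, and $\psi(t)$ is almost surely a fixed measurable function of $(B(t+r)-B(t))_{r\le0}$.

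\begin{theorem}\label{dich}
Assume \eqref{ass} and $\kappa=1$. Exactly one of the following holds.
\begin{itemize}
\item[(S)] There is a unique stationary solution $\psi$, and its law is the only invariant probability measure. There is $\lambda>0$ such that, for every $u_0\in C(\T^d)$, almost surely
\[
\limsup_{t\to\infty}t^{-1}\log\osc(u(t)-\psi(t))\le-\lambda .
\]
\item[(R)] For all $u_0$ and $R$, \ $\lim_{T\to\infty}T^{-1}\int_0^T\P(\osc u(t)\le R)\,dt=0$.
\end{itemize}
\end{theorem}

\begin{proof}
Under (R) there is no invariant probability measure, so the cases exclude each other. Suppose that (R) fails for some $u_0$, and let $\mu_T$ be the average of the laws of $u(t)$ over $[0,T]$. Choose $T_n\to\infty$ such that $m(R)=\lim_n\mu_{T_n}(\osc\le R)$ exists for all integers $R$, and $m=\sup_Rm(R)>0$.

Given $R$ and $\eta$, \eqref{top} and \eqref{height} provide a time $\tau$ and a compact set $\mathcal K$ with $\P(\Phi_{0,\tau}v\in\mathcal K)\ge1-\eta$ whenever $\osc v\le R$. Hence $\liminf_n\mu_{T_n}(\mathcal K)\ge(1-\eta)m(R)$, and the restrictions of the $\mu_{T_n}$ to any ball are tight. A subsequence therefore converges, against bounded continuous functions of bounded support, to a measure $\mu$ of mass $m$. The Feller property gives $\mu P_t\le\mu$ for the transition semigroup $P_t$. The masses are equal, so $\mu$ is invariant. We may thus fix an ergodic invariant probability measure $\mu$.

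Let $v_0$ have law $\mu$ and be independent of the noise, and let $u_0$ be arbitrary. Choose $R$ with $\mu(\osc\le R)>1/2$, and take $T,c,\mathsf p$ from Proposition~\ref{contr}. Put $\tau_0=-T$ and
\[
\tau_{n+1}=\inf\{t\ge\tau_n+T:\ \osc v(t)\le R\}.
\]
The intervals $[\tau_n,\tau_n+T]$ cover the times at which $\osc v\le R$, so $\limsup\tau_n/n\le2T$ by Birkhoff's theorem. On each interval the event of Proposition~\ref{contr} has conditional probability at least $\mathsf p$. By the martingale law of large numbers, the successes have lower density at least $\mathsf p$. Hence $\limsup t^{-1}\log\Delta(t)\le-c\mathsf p/(2T)$. Consequently any two solutions approach each other at this rate. The law of each converges to $\mu$, which is therefore unique.

Finally, $\osc(\Phi_{-t-s,0}0-\Phi_{-t,0}0)$ has the law of $\osc(\Phi_{0,t}\xi_s-\Phi_{0,t}0)$, where $\xi_s=\Phi_{-s,0}0$ is independent of $\Phi_{0,t}$. The $\xi_s$ are tight, and by non-expansiveness the convergence in probability is uniform over compact sets of data. So $\psi(t)=\lim_{s\to\infty}\Phi_{-s,t}0$ exists in probability and defines a stationary solution. Since $\psi(0)$ is independent of the future noise, the rate applies to $u-\psi$. Any other stationary solution equals the same limit.
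\end{proof}

\subsection{Confinement due to stochastic fluctuations}

\begin{theorem}\label{erg}
Assume \eqref{ass} and $\kappa=1$. Suppose that
\begin{equation}\label{C}
\Lie\text{ contains a coercive Hamiltonian,}
\end{equation}
or that the $H_i$ are replaced by $\sigma H_i$ with $\sigma$ small enough. Then (S) holds, and there are $\beta,\lambda>0$ such that
\[
\E\,e^{\beta\osc\psi(0)}<\infty\quad\text{and}\quad\E\big[\osc(u(t)-\psi(t))^2\big]\le C(u_0)e^{-\lambda t}.
\]
Moreover, there are $\bar v\in\R$ and $\bar\sigma\ge0$, independent of $u_0$ and $x$, such that $(u(x,t)-\bar vt)/\sqrt t$ converges in law to $\mathcal N(0,\bar\sigma^2)$.
\end{theorem}

Condition \eqref{C} is used in the next lemma. The point is that its conclusion does not depend on $\min u_0$.

\begin{lemma}\label{ball}
Assume \eqref{C} and $\kappa\in[0,1]$. For every $r\in(0,1)$ there are a constant $C_r$ and an event of positive probability, depending on the noise in $[0,1]$, on which $\Phi_{0,1}u_0\ge-C_r$ for every $u_0$ that is nonnegative on some ball of radius $r$.
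\end{lemma}

\begin{proof}
Choose $H^*\in\Lie$ and $c_0>0$ with $H^*+c_0|P_z|\ge4|P|$. By the commutator formula for flows, as $\eta\to0$ there are controlled paths that stay within $o(1)$ of the identity and end at $\mathrm{id}+\eta V_{H^*}+o(\eta)$. Their duration $\tau$ can be chosen freely. Consider any regular path with these two properties.

Suppose that the subgraph of $u_0$ contains a ball $B_\rho(X_0)\subset\R^{d+1}$, with $r\le\rho\le\pi\sqrt d$. We claim that, for a small fixed $\eta$ and all small $\tau$, the subgraph of $u(\tau)$ contains $B_{\rho+\eta}(X_0-c_0\eta e_z)$.

Let $\Psi^0=\rho-|X-X_0|$, and solve $\partial_t\Psi=H(t,X,D\Psi)$, $\Psi(0)=\Psi^0$, by characteristics on the shell $\{|\Psi^0|\le r/2\}$. The solution is constant along characteristics. It stays $C^2$-close to $\Psi^0$, and
\[
\Psi(\tau)=\Psi^0+\eta H^*(X,D\Psi^0)+o(\eta).
\]
Fix $C_1=C_1(r)>d\|D^2\Psi\|$ and $\tau\le\eta/C_1$. The region enclosed by $\{\Psi(t)=C_1t\}$ stays below the graph. Indeed, raise $u$ by an arbitrarily small constant and consider a first contact. There $\Psi(t,x,u(x,t))-C_1t$ has a local maximum in space and past time, and $D\Psi=|\Psi_z|(Du,-1)$. The terms containing $H$ cancel, which leaves the contradiction
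\[
C_1\le\partial_t\Psi+\Psi_zu_t=\kappa\Psi_z\M(u)\le-\kappa\tr(\Pi D^2\Psi).
\]
At $X=X_0-c_0\eta e_z+(\rho+\eta)\nu$, with $|\nu|=1$ and $\nu_z\ge0$, we have
\[
\Psi(\tau,X)=\eta\big(-1+c_0\nu_z+H^*(X,-\nu)\big)+o(\eta)>2\eta .
\]
So the subgraph contains the upper hemisphere of the new ball, and hence the ball. The claim follows, for all paths in a neighbourhood of the controlled one.

Start from a ball of radius $r$ centred at height $-r$, and repeat this step until the radius exceeds $\pi\sqrt d$. For small $\tau$ this takes less than unit time, and the centre has moved down by a bounded amount. By periodicity, $u$ then lies everywhere above the height of the centre. We complete $[0,1]$ with a calm interval and use \eqref{height} and (F2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{erg}]
We first find $T,K,R_0$ such that
\begin{equation}\label{drift}
\E\,\Xi\le-1\ \text{ whenever }\osc u_0\ge R_0,\qquad\text{where }\Xi=\max(\osc u(T)-\osc u_0,-K).
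\end{equation}

Assume \eqref{C}. Choose $\tau\le1$ so that $[0,\tau]$ is calm with probability at least $1/2$. Put $T=\tau+1$, $Y=\|\Phi_{0,\tau}0\|+\|\Phi_{\tau,T}0\|$ and $M=4(2\E Y+1)$. We always have $\Xi\le2Y$. Split the calm event into the part $E_1$ on which $\max u(\tau)\le\max u_0-M$, and the rest $E_2$.

On $E_1$, $\Xi\le2Y-M$ if $K\ge M$. On $E_2$, \eqref{top} shows that $u(\tau)\ge\max u_0-M-1$ on a ball whose radius $r$ depends only on $M$ and $\tau$. By Lemma~\ref{ball}, with conditional probability $\mathsf p>0$ we then have $\osc u(T)\le M+1+C_r+Y$. In that case $\Xi\le2Y-K$, provided $R_0=K+M+1+C_r$. Take $K=M/\mathsf p$. One of $E_1,E_2$ has probability at least $1/4$, so $\E\,\Xi\le2\E Y-M/4=-1$.

For weak noise, the flow has the law of $\phi_{\sigma^2t}$. So any fixed interval is $\ep$-calm with probability tending to $1$ as $\sigma\to0$, and the moment bounds given by \eqref{mom} are uniform in $\sigma\le1$. By Lemma~\ref{flat}, there is $T$ such that, for small $\sigma$, $\E\osc\Phi_{0,T}v\le1$ whenever $\osc v\le2$. If $\osc u_0\ge2$, take $v=2u_0/\osc u_0$. Then $\osc u(T)\le\osc u_0-2+\osc\Phi_{0,T}v$, which gives \eqref{drift} with $K=R_0=2$.

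By \eqref{drift} and \eqref{mom}, $\E e^{\beta\Xi}\le1-\beta/2$ for small $\beta$ and $\osc u_0\ge R_0$. Thus $V=e^{\beta\osc}$ satisfies
\[
P_TV\le(1-\beta/2)V+C\,\mathbf 1_{\{\osc\le R_0\}} .
\]
This excludes (R) and gives $\E V(\psi(0))<\infty$. It also shows that the gaps between the times $\tau_n$ of the previous proof, defined with $v=\psi$ and $R=R_0$, have a uniformly bounded conditional exponential moment. So, for some $c'>0$, at least $c't$ successes occur before time $t$, outside an event of probability $Ce^{-c't}$. Since $\Delta(0)$ has an exponential tail, $\E\Delta(t)^2$ decays exponentially.

Finally, let $I_n$ be the spatial mean of $\Phi_{n,n+1}\psi(n)-\psi(n)$, which does not depend on the representative of $\psi(n)$. This is a square-integrable stationary sequence of functions of the independent unit increments of the noise. Replacing $\psi(n)$ by $\Phi_{n-j,n}0$ changes $I_n$ by $O(e^{-\lambda j/2})$ in $L^2$. The central limit theorem for such sequences requires only that these errors be summable \cite[Section 21]{Bi}. Since $u(x,t)-\sum_{0\le n<t}I_n$ is tight, the last assertion follows.
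\end{proof}

\section{Spatially stationary noise}\label{s5}

Let $Q(x)=\sum_{k\in\Lambda}\hat Q(k)e^{ik\cdot x}$ be a smooth real covariance, with $\hat Q>0$ on $\Lambda=-\Lambda\subset\Z^d$. We consider \eqref{iso}, where the $a_i$ are the multiples of $\cos(k\cdot x)$ and $\sin(k\cdot x)$ for which $\sum_ia_i(x)a_i(y)=Q(x-y)$. Observe that $Q(h)=-Q(0)$ if and only if $e^{ik\cdot h}=-1$ for all $k\in\Lambda$.

\subsection{The bracket condition in any dimension}

\begin{theorem}\label{alg}
Condition \eqref{C} holds if and only if $Q(h)>-Q(0)$ for all $h$. In that case the conclusions of Theorem~\ref{erg} hold, whatever the value of $Q(0)$.
\end{theorem}

\begin{proof}
If $Q(h)=-Q(0)$, the generators satisfy $H(x+h,-p)=-H(x,p)$. Brackets preserve this identity, so \eqref{C} fails.

Conversely, suppose that \eqref{C} fails. Then $0\notin\Lambda$. The restrictions of the elements of $\Lie$ to $P_z=0$ form the Lie algebra $\Lie_\infty$ generated by the $a_i(x)|p|$, and none of them is positive on $\T^d\times S^{d-1}$. By the Hahn--Banach theorem, the compact set $\mathcal P$ of probability measures on $\T^d\times S^{d-1}$ that annihilate $\Lie_\infty$ is not empty.

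Let $b$ lie in the span of the $a_i$, and consider the flow of $b|p|$,
\[
\dot x=-b(x)\nu,\qquad\dot p=|p|Db(x),\qquad\nu=p/|p| .
\]
For $\mu\in\mathcal P$ and $K\in\Lie_\infty$, the function $t\mapsto\int K(x_t,p_t)\,d\mu$ is real analytic. All its derivatives at $0$ vanish, being integrals of brackets. Hence the normalized image $\mu_t$ of $|p_t|\mu$ under $(x_t,\nu_t)$ belongs to $\mathcal P$. We use these flows to shrink the support of $\mu$.

Write $\hat k=k/|k|$. For $k\in J\subset\Lambda$, say that $\mu\in\mathcal P$ has \emph{type} $(k,J)$ if, on its support, $\nu=s\hat k$ with $s=s(x,\nu)\in\{\pm1\}$, and $se^{il\cdot x}$ is constant for each $l\in J$.

\emph{Step 1: aligning the normals.} Take $b=\sin\theta$, where $\theta=k\cdot x+c$ and $k\in\Lambda$. Then $|p|\sin\theta$ and the component of $p$ orthogonal to $k$ are conserved, while
\[
\frac d{dt}(p\cdot\hat k)=|k|\,|p|\cos\theta,\qquad\frac d{dt}(|p|\cos\theta)=|k|\,p\cdot\hat k .
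\]
Let $\alpha$ be the initial value of $\cos\theta+\nu\cdot\hat k$. It follows that $e^{-|k|t}|p_t|\to|\alpha|/2$ uniformly. Where $\alpha\ne0$, $x_t$ converges and $(e^{i\theta_t},\nu_t)\to\operatorname{sgn}(\alpha)(1,\hat k)$. Choose $c$ with $\mu(\alpha\ne0)>0$. Then $\mu_t$ converges to a measure of type $(k,\{k\})$.

Suppose in addition that $\mu$ has type $(j,J)$ and $k\in J$. The variables $(se^{i\theta_t},sp_t,x_t-x_0)$ solve a closed system, with the same initial value at all points of the support. So all these points are translated by the same vector, and $s\operatorname{sgn}\alpha$ is constant. The limit then has type $(k,J)$.

\emph{Step 2: adding a frequency.} Let $\mu$ have type $(k,J)$ and support $\mathcal K$, and choose $c$ so that $e^{i\theta}=s$ on $\mathcal K$. Take $b=\sin\theta+\ep f$, with $f$ in the span of the $a_i$. Along the flow, $\lambda=\nu\cdot Db$ satisfies
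\[
\dot b=-\lambda b,\qquad\dot\lambda=|Db|^2-\lambda^2-b\,D^2b[\nu,\nu].
\]
For small $\ep$, the region $\{|b|\le C\ep,\ \lambda\ge|k|/2\}$ contains $\mathcal K$ and is forward invariant. In it $b$ decays exponentially, $x$ moves by $O(\ep)$, and $|Db|-\lambda\to0$ uniformly. So a limit point $\mu^\ep$ of $\mu_t$ is carried by $\{b=0,\ \nu=Db/|Db|\}$ and lies within $C\ep$ of $\mathcal K$.

On this set $\{b|p|,K\}=|Db|\,K$, by homogeneity. Therefore $\varphi(|Db|)\mu^\ep$ annihilates $\Lie_\infty$ for every polynomial $\varphi$, and so for every continuous $\varphi$. Letting $\varphi\ge0$ concentrate at a point, we may assume that $|Db|$ is constant on the support of $\mu^\ep$. But on $\{b=0\}$,
\[
|Db|=|k|+\ep\cos\theta\;\hat k\cdot Df+O(\ep^2).
\]
As $\ep\to0$ we obtain an element of $\mathcal P$, supported in $\mathcal K$, on whose support $s\,k\cdot Df$ is constant. If $l\in\Lambda$ and $k\cdot l\ne0$, doing this for $f=\cos(l\cdot x)$ and then for $f=\sin(l\cdot x)$ gives a measure of type $(k,J\cup\{l\})$.

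\emph{Step 3: conclusion.} Join $k,l\in\Lambda$ when $k\cdot l\ne0$. By Steps 1 and 2, every finite connected $J$ admits a measure $\mu$ of some type $(k,J)$. Since $\int e^{ik\cdot x}d\mu=0$, both signs $s$ occur on its support. If $h$ is the difference of two points with opposite signs, then $e^{il\cdot h}=-1$ for all $l\in J$. By compactness, such an $h$ exists for each connected component of $\Lambda$. We may take it in the linear span of that component. These spans are mutually orthogonal, so the sum of these vectors satisfies $Q(h)=-Q(0)$.
\end{proof}

\subsection{The roughening transition}

\begin{theorem}\label{trans}
Let $\kappa=1$, $d=1$ and $q=Q(0)$, and assume that $Q(h)=-q$ for some $h$. Then (S) holds if $q<2$, and (R) holds if $q\ge2$. If $q=2$ and $u_0=0$, then $u(x,t)$ has law $\mathcal N(0,2t)$. If $q>2$, there is a constant $\gamma\ge q-2$ such that $\osc u(t)/t\to\gamma$ almost surely, for every $u_0$.
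\end{theorem}

The same holds in any dimension when $Q$ depends only on $x_1$, since then so does $\Phi_{0,t}0$. The theorem rests on the following identity. Formally it is It\^o's formula, but it has to be justified for the pathwise solution.

\begin{lemma}\label{ito}
Let $d=1$ and $u=\Phi_{0,\cdot}0$. If $f$ is smooth and its derivatives grow at most exponentially, then
\[
\E\int_\T f(u(T))\,dx=2\pi f(0)+\int_0^T\E\int_\T f''(u)\Big[\frac q2+\Big(\frac q2-1\Big)u_x\arctan u_x\Big]dx\,dt .
\]
\end{lemma}

\begin{proof}
The group $\mathcal G$ acts on $(x,z,\vartheta)\in\T\times\R\times[-\frac\pi2,\frac\pi2]$ through $P/|P|=(\sin\vartheta,-\cos\vartheta)$. For a $1$-form $\omega$, let $J_\omega(u)$ be its integral over the closed curve $(x,u,\arctan u_x)$. Subtracting an exact form removes the $d\vartheta$ component. So $J_\omega(u)=\int\eta(x,u,\vartheta)\,d\ell$, where $d\ell$ is arc length and $\|\eta\|_{C^j}\le C\|\omega\|_{C^{j+1}}$, with norms taken over the range of $u$. In particular $J_\omega$ is defined for Lipschitz $u$.

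The derivative of $J_\omega$ in the direction $H(x,u_x)$ is $J_{\mathcal L_H\omega}$, where $\mathcal L_H$ is the Lie derivative along $V_H$. Its derivative $\mathcal D_\omega(u)$ in the direction $\M(u)$ satisfies $|\mathcal D_\omega(u)|\le C\|\omega\|_{C^3}\int(1+|A|^2)\,d\ell$, by the first variation formula. For regular paths it follows that
\begin{equation}\label{form}
J_\omega(u(t))=J_{\phi_{s,t}^*\omega}(u(s))+\int_s^t\mathcal D_{\phi_{r,t}^*\omega}(u(r))\,dr .
\end{equation}

For $\omega=\cos\vartheta\,dx+\sin\vartheta\,dz$, $J_\omega$ is the length and $\mathcal D_\omega=-\int|A|^2d\ell$. Applying \eqref{form} on calm intervals and using \eqref{mom}, we get
\[
\int_0^{T+1}\!\!\int(1+|A|^2)\,d\ell\,dt\le C^{\mathsf N_{T+1}}
\]
for the regular approximations of $u$. Their gradients therefore converge in $L^2$ of space and time.

Now take $\omega=f(z)\,dx$, for which $\mathcal D_\omega(u)=-\int f''(u)u_x\arctan u_x\,dx$. Put $t=s+\tau$ in \eqref{form}, integrate in $s$, and pass to the limit in the approximation. We obtain
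\[
\Big|\frac1\tau\int_0^T\Big(J_\omega(u(s+\tau))-J_{\phi^*_{s,s+\tau}\omega}(u(s))-\int_s^{s+\tau}\mathcal D_\omega(u)\,dr\Big)ds\Big|
\le C^{\mathsf N_{T+1}}\sup\|\phi_{r,t}-\mathrm{id}\|_4,
\]
where the supremum is over $r,t\in[0,T+1]$ with $0\le t-r\le\tau$. This supremum is itself at most $C^{\mathsf N_{T+1}}$, so the right side tends to $0$ in $L^1(\P)$ as $\tau\to0$.

The increment $\phi_{s,s+\tau}$ is independent of $u(s)$. It\^o's formula for the flow gives $\E\phi^*_{s,s+\tau}\omega=\omega+\frac\tau2\sum_i\mathcal L_{H_i}^2\omega+o(\tau)e^{C|z|}$ in $C^1$. Finally, $\sum_ia_i^2=q$ and $\sum_ia_ia_i'=0$, so
\[
\sum_iJ_{\mathcal L^2_{H_i}\omega}(u)=\sum_i\int\Big(f''(u)a_i^2W^2+f'(u)a_i\frac{u_x}W(a_iW)_x\Big)dx=q\int f''(u)(1+u_x\arctan u_x)\,dx .
\]
The equality of the outer terms extends to Lipschitz $u$. Take expectations and let $\tau\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trans}]
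By non-expansiveness we may take $u_0=0$. By symmetry $u(x+h,t)=-u(x,t)$, so $\osc u(t)=2Z_t$ with $Z_t=\max u(t)$. The law of $u(x,t)$ does not depend on $x$. We shall use that $p\arctan p\ge\frac\pi2|p|-1$.

If $q<2$, Lemma~\ref{ito} with $f=z^2$ gives $\int_0^T\E\int u_x\arctan u_x\le2\pi qT/(2-q)$. So $T^{-1}\int_0^T\E\osc u(t)\,dt$ is bounded, and (R) fails.

If $q=2$, the choice $f=e^{i\xi z}$ gives $\E e^{i\xi u(x,t)}=e^{-\xi^2t}$. Since $Z_t\ge|u(x,t)|$, (R) holds.

If $q>2$, let $\xi>0$ and $F(t)=\E\cosh(\xi u(x,t))$. The graph crosses each level in $(-Z_t,Z_t)$ at least twice, so $\int\cosh(\xi u)|u_x|\,dx\ge4\xi^{-1}\sinh(\xi Z_t)$. Lemma~\ref{ito} gives
\[
F'\ge\xi^2F+\xi\,\frac{q-2}2\,\E\sinh(\xi Z_t)\ge\xi^2F+\xi\,\frac{q-2}2\,(F-1).
\]
Hence $\liminf t^{-1}\log\E e^{\xi Z_t}\ge\xi(q-2)/2$. By comparison, $\max\Phi_{s,t}0$ is subadditive, so $Z_{nT}$ is at most a sum of $n$ independent copies of $Z_T$. Thus $\log\E e^{\xi Z_T}\ge\xi T(q-2)/2$. Dividing by $\xi$ and letting $\xi\to0$ gives $\E Z_T\ge T(q-2)/2$ for all $T$. Kingman's theorem and \eqref{mom} finish the proof.
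\end{proof}

\begin{example}
Let $Q(x)=q\cos x$. If $\sinh u=Y_1\cos x+Y_2\sin x$, then $W=\langle Y\rangle/\cosh u$ and $\M(u)=-\tanh u$. So $u$ solves \eqref{spde} whenever
\[
dY=-Y\,dt+\sqrt q\,\langle Y\rangle\circ dB\quad\text{in }\R^2 .
\]
For $q=0$ this is the classical hairclip solution of the curve shortening flow. For $q>0$, the process $Y$ has the invariant density $\langle Y\rangle^{-1-2/q}$. It is integrable exactly when $q<2$, and then describes the unique invariant measure of the SPDE. For $q>2$, $\log|Y|$ grows with speed $(q-2)/2$, so the bound $\gamma\ge q-2$ is attained.
\end{example}

\section{First-order equations with several Hamiltonians}\label{s6}

Let $S(t)$ be the viscosity semigroup of $v_t=H_1(x,Dv)$. We assume that there are $c\in\R$ and $\varphi\in C(\T^d)$ such that
\begin{equation}\label{prof}
S(t)v-ct\to\varphi+\ell(v)\ \text{ uniformly as }t\to\infty,\text{ for each }v\in C(\T^d),
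\end{equation}
where $\ell(v)$ is a constant. This holds, for instance, if $H_1=a(x)\langle p\rangle$ and $a>0$ is constant or has a single maximum point; see \cite{NR} and \cite[Section 3]{GGLS}.

\begin{theorem}\label{first}
Assume \eqref{ass}, $\kappa\in\{0,1\}$, and that $H_1$ is coercive. Then, for some $C,\lambda>0$,
\begin{equation}\label{geo}
\E\osc u(t)\le Ce^{-\lambda t}\osc u_0+C .
\end{equation}
If $\kappa=0$ and \eqref{prof} holds, there is a unique stationary solution $\psi$, its law is the only invariant probability measure, and $\osc(u(t)-\psi(t))\to0$ almost surely for every $u_0$.
\end{theorem}

\begin{proof}
Estimate \eqref{top} is not available when $\kappa=0$. We replace it by a Cameron--Martin shift, in the spirit of Bismut's formula.

\emph{Step 1: regularization.} We have $H_1\ge c_1\langle p\rangle-c_0$ with $c_0,c_1>0$. For $|\theta|\le1$, let $u^\theta$ be the solution with $B^1_t$ replaced by $B^1_t+\theta t$. Let $\Omega_\tau$ be the event that $[0,\tau]$ is $\ep_0/2$-calm for all these $\theta$. Then $\P(\Omega_\tau)\to1$ as $\tau\to0$.

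On $\Omega_\tau$, the classical approximations satisfy $L\partial_\theta u^\theta\ge c_1W-c_0$ and, by \eqref{sub}, $L(t\,g[u^\theta])\le2W$. By the maximum principle,
\[
\partial_\theta u^\theta(\tau)+c_0\tau\ge r\,|Du^\theta(\tau)|,\qquad r=c_1\tau/4 .
\]
Let $u_\flat(x)$ and $u^\sharp(x)$ be the infimum and supremum of $u(\tau)$ over $B_r(x)$. Integrating along segments in $(x,\theta)$ gives
\[
u^{-1}(\tau)-c_0\tau\le u_\flat\le u^\sharp\le u^{1}(\tau)+c_0\tau .
\]

Let $\ell$ be any order-preserving functional that commutes with constants, normalized by $\ell(0)=0$. On $\Omega_\tau$, $\ell(u^{\pm1}(\tau))$ lies in $[\min u_0-1,\max u_0+1]$. The laws of $u^{\pm1}(\tau)$ are within $C\sqrt\tau$ in total variation. Truncating $\ell$ to that interval, we obtain
\begin{equation}\label{CMeq}
\E\big[\mathbf 1_{\Omega_\tau}(\ell(u^\sharp)-\ell(u_\flat))\big]\le\eta(\tau)(1+\osc u_0),\qquad\lim_{\tau\to0}\eta(\tau)=0 .
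\end{equation}

\emph{Step 2: proof of \eqref{geo}.} Let $O=\osc u_0\ge1$ and $\ell(v)=v(0)$. For a small $\tau$ independent of $u_0$, \eqref{CMeq} shows that, with probability at least $1/2$, the oscillation of $u(\tau)$ on $B_r(0)$ is at most $O/2$. Then, throughout this ball, either $u(\tau)\ge\min u_0+O/4$ or $u(\tau)\le\max u_0-O/4$. Apply Lemma~\ref{ball} to $u$ in the first case. In the second, apply it to $-u$, whose equation also satisfies \eqref{C}. With \eqref{mom}, this gives $\E\osc u(\tau+1)\le(1-\mathsf p/8)O+C$ for some $\mathsf p>0$. The same bound is trivial for $O\le1$, and iteration proves \eqref{geo}.

\emph{Step 3: synchronization.} Fix $R,\delta>0$, let $\osc u_0\le R$, and take $\ell$ from \eqref{prof}. On $\Omega_\tau$, the inf- and sup-convolutions $\underline u,\overline u$ of $u(\tau)$ with Lipschitz constant $(R+2)/r$ satisfy $u_\flat\le\underline u\le u(\tau)\le\overline u\le u^\sharp$. By \eqref{CMeq}, for small $\tau$, the event that $\Omega_\tau$ holds and $\ell(\overline u)-\ell(\underline u)\le\delta$ has probability at least $3/4$.

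The convergence in \eqref{prof} is uniform over functions with this Lipschitz constant, by compactness and non-expansiveness. Consider the controlled path in which $B^1$ increases linearly by a large amount $t_*$ during $[\tau,\tau+1]$. By (F2) and continuity, there is an independent event of positive probability on which $\|\Phi_{\tau,\tau+1}w-ct_*-\varphi-\ell(w)\|\le\delta$ for all such functions $w$. On both events, $\osc(u(\tau+1)-\varphi)\le3\delta$.

For two solutions with initial oscillations at most $R$, we conclude that $\P(\Delta(2)\le6\delta)\ge\mathsf p(R,\delta)>0$. By \eqref{geo}, for large $R$ the pair returns to $\{\osc u+\osc v\le R\}$ infinitely often, and the mean return times are bounded in terms of the initial oscillations. Since $\Delta$ is non-increasing, $\Delta(t)\to0$ almost surely, and in probability uniformly over data of bounded oscillation. The last paragraph of the proof of Theorem~\ref{dich} now applies, with bounded sets in place of compact ones. It yields $\psi$, and the uniqueness statements follow from the convergence.
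\end{proof}

\section{Open questions}\label{s7}

One class of stationary noises is not fully classified, namely those for which $Q(h)=-Q(0)$ for some $h$ and $Q$ depends on several variables. Theorem~\ref{erg} covers small $Q(0)$. For $Q(0)=2$, the It\^o drift is formally the Laplacian in every dimension, which suggests (R). Our proof of Lemma~\ref{ito} is, however, one-dimensional.

We also do not know whether the synchronization in Theorem~\ref{first} is exponential. Noise that depends on the height, and non-compact domains, are not treated here.

\end{document}
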